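# A short proof of the classification of $\mathbb Z_4$-linear Hadamard and extended perfect codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov showed that for $N=2^k\ge16$ there are exactly $\lfloor (k-1)/2\rfloor$ inequivalent $\mathbb Z_4$-linear Hadamard codes and exactly $\lfloor (k+1)/2\rfloor$ inequivalent $\mathbb Z_4$-linear extended perfect codes of length $N$. We give a short proof of both statements. It uses no induction on the length, no MacWilliams identity and no computed base case. The only result assumed is the structure theorem for finite abelian groups.

## 1. The theorem

A *quaternary code* is a subgroup of $\mathbb Z_4^n$. The elements $0,1,2,3$ have Lee weights $0,1,2,1$, and the weight $\operatorname{wt}(c)$ of a word is the sum of the weights of its entries. The Gray map
$$\phi:\quad 0\mapsto00,\quad 1\mapsto01,\quad 2\mapsto11,\quad 3\mapsto10,$$
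applied to each entry, carries Lee distance on $\mathbb Z_4^n$ to Hamming distance on $\mathbb F_2^{2n}$. A binary code is *$\mathbb Z_4$-linear* if, up to a permutation of coordinates, it is the Gray image of a quaternary code.

Binary codes are *equivalent* if they differ by a translation and a permutation of coordinates. Quaternary codes are *equivalent* if they differ by a permutation and sign changes of coordinates. A sign change swaps two bits of the Gray image, so equivalent quaternary codes have equivalent images.

The *rank* of a binary code is the dimension of its linear span. For codes containing $0$ this is the dimension of the affine hull. Hence equivalent $\mathbb Z_4$-linear codes have equal ranks.

Throughout, $N=2n=2^k$. Binary *Hadamard* and *extended perfect* codes are those with (length, size, distance) equal to $(N,2N,N/2)$ and $(N,2^N/2N,4)$ respectively. Accordingly, we call a quaternary code

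- *Hadamard* if it has $4n$ words and all its nonzero words have weight at least $n$;
- *perfect* if it has index $4n$ in $\mathbb Z_4^n$ and all its nonzero words have weight at least $4$.

Let $G$ be an abelian group of order $n$ with $4G=0$. It is isomorphic to exactly one of the groups
$$G_r=\mathbb Z_4^r\times\{0,2\}^s\subseteq\mathbb Z_4^{r+s},\qquad 2r+s=k-1,\quad 0\le r\le\lfloor (k-1)/2\rfloor .$$
Index the coordinates by $G$, so that words are functions $G\to\mathbb Z_4$. Let
$$\mathcal H(G)=\{\,g\mapsto t+\lambda(g)\ :\ t\in\mathbb Z_4,\ \lambda\in\operatorname{Hom}(G,\mathbb Z_4)\,\}$$
be the code of affine functions. Let $\mathcal C(G)$ be the kernel of the surjective homomorphism
$$\sigma:\mathbb Z_4^G\to\mathbb Z_4\times G,\qquad \sigma(c)=\sum_{g\in G}c(g)\,(1,g).$$
Put $H_r=\phi(\mathcal H(G_r))$ and $C_r=\phi(\mathcal C(G_r))$. These are the codes $H^{r,s}$ and $C^{r,s}$ of [1].

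**Theorem.**

**(A)** Let $k\ge3$. Up to equivalence, the $\mathbb Z_4$-linear Hadamard codes of length $N$ are the codes $H_r$. The codes $H_0$ and $H_1$ are equivalent, and
$$\operatorname{rank}H_r=k+1+\binom r2 .$$
Hence there are exactly $\lfloor (k-1)/2\rfloor$ equivalence classes.

**(B)** Let $k\ge4$. Up to equivalence, the $\mathbb Z_4$-linear extended perfect codes of length $N$ are the codes $C_r$. Moreover
$$\operatorname{rank}C_r\le N-k+r,$$
with equality whenever $(k,r)\ne(4,0)$. Hence there are exactly $\lfloor (k+1)/2\rfloor$ equivalence classes.

## 2. Earlier proofs and what is new

The classification is due to Krotov. It is stated in [1], and the perfect case is proved in [2]. Ranks and kernels were determined by Borges, Phelps and Rifà [4] for the perfect codes, and by Phelps, Rifà and Villanueva [5] for the Hadamard codes. In [3], Krotov gave a different proof that the two lists are complete, valid over $\mathbb Z_{2^\ell}$. Recent papers classify the standard Hadamard codes over $\mathbb Z_{p^\ell}$ [10] and compute their ranks over $\mathbb Z_{2^\ell}$ [11].

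The statements above are therefore known. The contribution of this note is a direct argument for each of the three laborious steps. The table compares these with the proofs in [2] and [3]; I rely on [3, 6] for the contents of [4, 5].

| Step | Earlier proof | This proof |
|---|---|---|
| Every Hadamard code is some $\mathcal H(G)$ | Induction on the length through two punctured codes, using the weights of binary Hadamard codes, followed by MacWilliams duality [3] | One averaging inequality, applied twice (§3) |
| Every perfect code is some $\mathcal C(G)$ | A theorem on the weights of words orthogonal to a perfect code, and an induction on one-weight codes [2]; or duality with the previous step [3] | A sum-free half of a group is a coset (§4) |
| The $C_r$ have distinct ranks | Induction on even and odd subcodes, starting from 13 explicit words of length 16; for $r=0$, the theorem that long extended Hamming codes are not $\mathbb Z_4$-linear, or a second base case [2] | Two parallelograms in $G$ that meet in one point (§5) |

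Several ingredients are borrowed. The description of $\mathcal H(G)$ by affine functions is from Krotov and Villanueva [7]. The averaging is that of Plotkin's bound [12]. Studying an additive perfect code through its quotient group goes back at least to Borges and Rifà [9], and the fact about sum-free sets is folklore. Lemma 3 appears in [6] and rests on an identity from [8]. Proposition 5 is a routine application of that lemma, for which I claim no novelty. Everything needed is proved below.

We write $e_j$ or $e_g$ for the unit words, and $\mathbf 1$ for the all-one word. We also use that $|\operatorname{Hom}(A,\mathbb Z_4)|=|A|$ for a finite abelian group $A$ with $4A=0$, which is clear on each cyclic summand.

## 3. Hadamard codes: averaging

**Proposition 1.** *A quaternary code is Hadamard if and only if it is equivalent to some $\mathcal H(G)$.*

*Proof.* The Lee weight has mean $1$ on each of $\{0,2\}$, $\{1,3\}$ and $\mathbb Z_4$. A nonconstant affine function is equidistributed on one of these sets, so it has weight $n$. Nonzero constants have weight $n$ or $2n$. Since $|\mathcal H(G)|=4n$, this code is Hadamard.

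Conversely, let $\mathcal H$ be Hadamard. For a subgroup $K\le\mathcal H$, let $z(K)$ be the number of coordinates that vanish identically on $K$. Every other coordinate has mean weight $1$ on $K$. Therefore
$$z(K)\,|K|=\sum_{c\in K}\bigl(n-\operatorname{wt}(c)\bigr)\le n. \tag{1}$$
The inequality holds because the zero word contributes $n$ and every other word contributes at most $0$. It is strict exactly when $K$ contains a word of weight greater than $n$.

First apply (1) to $K_j=\{c\in\mathcal H:c_j=0\}$. Here $|K_j|\ge n$ and $z(K_j)\ge1$. So $|K_j|=n$, $z(K_j)=1$, and equality holds in (1). As $j$ is arbitrary, these three facts give, respectively:

- (a) every coordinate takes all four values on $\mathcal H$;
- (b) no two coordinates agree on all of $\mathcal H$;
- (c) a codeword of weight greater than $n$ has no zero entry.

Next apply (1) to $K=2\mathcal H$. By (a) we have $z(K)=0$, so the inequality is strict. Thus $\operatorname{wt}(2u)>n$ for some $u\in\mathcal H$, and by (c) all entries of $u$ are odd. After sign changes we may assume $u=\mathbf 1$. The code is still Hadamard, so (b) still holds.

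Evaluation at $\mathbf 1$ is a homomorphism $\operatorname{Hom}(\mathcal H,\mathbb Z_4)\to\mathbb Z_4$. It sends every coordinate map $\pi_j:c\mapsto c_j$ to $1$. So it is onto, and its kernel $G$ has order $n$. By (b), the $n$ elements $g_j=\pi_j-\pi_1$ list $G$ without repetition. Label coordinate $j$ by $g_j$. Every $c\in\mathcal H$ satisfies
$$c_j=c_1+g_j(c),$$
which is an affine function of $g_j$. Thus $\mathcal H\subseteq\mathcal H(G)$, and both codes have $4n$ words. ∎

## 4. Perfect codes: a sum-free set

**Proposition 2.** *A quaternary code is perfect if and only if it is equivalent to some $\mathcal C(G)$.*

*Proof.* The code $\mathcal C(G)$ has index $|\mathbb Z_4\times G|=4n$. Its words have entry sum $0$, and hence even weight. A word of weight $2$ with entry sum $0$ has the form $e_g-e_h$ with $g\ne h$, and $\sigma(e_g-e_h)=(0,g-h)\ne0$. So $\mathcal C(G)$ is perfect.

Conversely, let $\mathcal C$ be perfect. Put $S=\mathbb Z_4^n/\mathcal C$, let $h_j$ be the class of $e_j$, and let $X=\{\pm h_1,\dots,\pm h_n\}$.

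Since $\mathcal C$ has no word of weight $2$, these $2n$ elements are distinct. In particular they have order $4$, and $|X|=|S|/2$. Since $\mathcal C$ has no word of weight $1$ or $3$, no sum of two elements of $X$ lies in $X$. Comparing sizes gives
$$x+X=S\setminus X\qquad\text{for every }x\in X.$$
So adding an element of $X$ interchanges $X$ and its complement, and $0\notin X$. Hence a sum of $m$ elements of $X$ lies in $X$ exactly when $m$ is odd. As $X$ generates $S$, the indicator function of $X$ is a homomorphism $S\to\mathbb Z_2$.

This homomorphism is the reduction modulo $2$ of a homomorphism $f:S\to\mathbb Z_4$. Indeed, write $S$ as a direct sum of cyclic groups and choose a generator of each. Send the generators in $X$ to $1$, which is allowed because they have order $4$, and send the others to $0$.

All $f(h_j)$ are odd, so after sign changes we may assume that they all equal $1$. Then $G=\ker f$ has order $n$, and
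$$S=\langle h_1\rangle\oplus G\cong\mathbb Z_4\times G.$$
The $h_j$ are $n$ distinct elements of $f^{-1}(1)=\{1\}\times G$, so they are all of its elements. Label coordinate $j$ by the element $g$ with $h_j=(1,g)$. The quotient map becomes $\sigma$, so $\mathcal C=\mathcal C(G)$. ∎

## 5. Ranks: parallelograms

Words are multiplied entry by entry. For a quaternary code $\mathcal D$, let $\mathcal D^+$ be the group generated by $\mathcal D$ and all words $2uv$ with $u,v\in\mathcal D$.

**Lemma 3.** *The binary span of $\phi(\mathcal D)$ is $\phi(\mathcal D^+)$. Hence $\operatorname{rank}\phi(\mathcal D)=\log_2|\mathcal D^+|$.*

*Proof.* A check in one coordinate gives
$$\phi(u)\oplus\phi(v)=\phi(u+v+2uv). \tag{2}$$
Every word of $\mathcal D^+$ is congruent modulo $2$ to a word of $\mathcal D$. So $2uv\in\mathcal D^+$ for all $u,v\in\mathcal D^+$, and $\phi(\mathcal D^+)$ is linear by (2).

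Conversely, (2) gives $\phi(u+2w)=\phi(u)\oplus\phi(2w)$ for all words $u,w$, and hence $\phi(2uv)=\phi(u)\oplus\phi(v)\oplus\phi(u+v)$. These two formulas put $\phi\bigl(d+\sum_i2u_iv_i\bigr)$ in the span of $\phi(\mathcal D)$ whenever $d,u_i,v_i\in\mathcal D$. ∎

**Proposition 4.** *For $k\ge4$ we have $\operatorname{rank}C_r\le N-k+r$, with equality whenever $(k,r)\ne(4,0)$.*

*Proof.* Write $G=G_r$, $\mathcal C=\mathcal C(G)$ and $S=\mathbb Z_4\times G$. Then
$$\mathcal C^+\subseteq\mathcal C+2\mathbb Z_4^G=\sigma^{-1}(2S).$$
The group on the right has index $|S/2S|=2^{1+r+s}=2^{k-r}$ in a group of order $2^N$. This gives the inequality.

Equality follows if every $e_g$ is a product of two codewords. Since codewords have entry sum $0$, the code $\mathcal C$ is invariant under translations of $G$. So it suffices to treat $e_0$. For all $a,b\in G$, the code contains the *parallelogram*
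$$p(a,b)=e_0-e_a-e_b+e_{a+b}.$$

If $r\ge1$, take $a=b$ of order $4$. If $r=0$, take any two distinct nonzero elements $a,b$. In both cases $a$, $b$ and $a+b$ are nonzero. The set $P=\{0,a,b,a+b\}$ has three elements in the first case and four in the second. Since $|G|=2^{k-1}$, we have $2|P|<|G|$ unless $(k,r)=(4,0)$.

We can therefore choose
$$c\notin P\qquad\text{and then}\qquad d\notin P\cup(P-c).$$
Now $c$, $d$ and $c+d$ all lie outside $P$. So the supports of $p(a,b)$ and $p(c,d)$ meet only at $0$, where both words equal $1$. Hence $p(a,b)\,p(c,d)=e_0$. ∎

**Proposition 5.** *For $k\ge3$ we have $\operatorname{rank}H_r=k+1+\binom r2$, and $H_0$ is equivalent to $H_1$.*

*Proof.* The code $\mathcal H=\mathcal H(G_r)$ is generated by $\mathbf 1$ and the coordinate functions $x_1,\dots,x_{r+s}$ of $G_r$. The product $2uv$ is additive in each factor, $2x_i^2=2x_i$, and $2x_i=0$ for $i>r$. Thus $\mathcal H^+$ consists of the functions
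$$F=h+\sum_{1\le i<j\le r}2\varepsilon_{ij}\,x_ix_j,\qquad h\in\mathcal H,\quad \varepsilon_{ij}\in\{0,1\}.$$
This expression is unique: if $a$ and $b$ are the $i$th and $j$th unit vectors of $G_r$, then
$$F(0)-F(a)-F(b)+F(a+b)=2\varepsilon_{ij}.$$
So $|\mathcal H^+|=2^{k+1+\binom r2}$, which gives the rank.

For $r\le1$ it follows that $H_r$ is linear of dimension $k+1$. It contains the binary all-one word $\phi(2\cdot\mathbf 1)$.

No two binary coordinates agree on all of $H_r$. The word $\phi(\mathbf 1)$ separates the two bits at any one point of $G_r$. For distinct points $g,g'$, choose $i$ with $x_i(g)\ne x_i(g')$. Then $x_i-x_i(g)$ or its double takes the values $0$ at $g$ and $2$ at $g'$, and these have Gray images $00$ and $11$.

A generator matrix of $H_r$ whose first row is all ones therefore has $2^k$ distinct columns in $\{1\}\times\mathbb F_2^k$. These are all the elements of that set. Hence $H_0$ and $H_1$ differ by a permutation of coordinates. ∎

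**Proof of the Theorem.** By Propositions 1 and 2, the codes $H_r$ and $C_r$ have the required parameters and represent all equivalence classes. The parameter $r$ takes $\lfloor (k+1)/2\rfloor$ values.

By Proposition 5, the codes $H_r$ with $r\ge1$ have distinct ranks, and $H_0$ is equivalent to $H_1$. This gives $\lfloor (k-1)/2\rfloor$ classes.

By Proposition 4, the codes $C_r$ have distinct ranks. This includes the case $k=4$, where $\operatorname{rank}C_0\le12<13=\operatorname{rank}C_1$. This gives $\lfloor (k+1)/2\rfloor$ classes. ∎

## 6. Remarks

1. **The recurrent construction of [1].** The affine functions on $G\times\{0,2\}$ are the words $(h,\,h+t\mathbf 1)$ with $h\in\mathcal H(G)$ and $t\in\{0,2\}$. Those on $G\times\mathbb Z_4$ are the words $(h,\,h+t\mathbf 1,\,h+2t\mathbf 1,\,h+3t\mathbf 1)$ with $t\in\mathbb Z_4$. By Proposition 1, these two steps produce every quaternary Hadamard code, up to equivalence, from the code $\mathbb Z_4$ of length one.

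2. **Hamming codes.** For $k\ge5$, every $C_r$ has rank at least $N-k$, while the extended Hamming code has dimension $N-k-1$. So that code is not $\mathbb Z_4$-linear. This theorem of [8], which is used in the proof in [2], is here a corollary.

3. **Larger rings.** Let $q=2^\ell\ge4$. Give $0\in\mathbb Z_q$ weight $0$, the element $q/2$ weight $1+1=2$, and every other element weight $1$. This weight has mean $1$ on every coset of every nonzero subgroup. The proof of Proposition 1 then applies with $q$ in place of $4$, and with $(q/2)\mathcal H$ and $(q/2)u$ in place of $2\mathcal H$ and $2u$. It shows that a subgroup of $\mathbb Z_q^n$ with $qn$ words and minimum weight at least $n$ is a code of affine functions, up to permuting coordinates and multiplying them by units. This recovers the completeness theorem of [3] for $\mathbb Z_{2^\ell}$-linear Hadamard codes.
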